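# A short proof that the Howard network on a perturbed lattice converges to the Brownian web

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy, Saha and Sarkar showed that Howard's drainage network on a randomly perturbed subset of $\mathbb Z^2$ is a single tree whose scaling limit is the Brownian web. We give a short proof. We reveal each displacement only when the displaced point arrives. In the resulting filtration every path is a martingale up to a linear drift and a bounded error, so no joint regeneration of paths is needed. The exponential tail assumptions are replaced by a finite mean for the vertical displacement, with no moment condition on the horizontal one.

## 1. Introduction

### The model and the theorem

Fix $p\in(0,1)$ and a random vector $(X,Y)$ in $\mathbb Z\times\{0,1,2,\dots\}$. Independently, each site of $\mathbb Z^2$ is deleted with probability $1-p$, and is otherwise displaced by a copy of $(X,Y)$. Let $V$ be the set of resulting positions.

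From $(x,t)\in\mathbb Z^2$ we step to the nearest point of $V$ in row $t+1$. Ties are broken by an independent fair coin attached to $(x,t)$. Iterating and interpolating linearly gives a path $\pi^{x,t}:[t,\infty)\to\mathbb R$. The steps from points of $V$ are the edges of a graph $G$ on $V$.

Given $v\in\mathbb R$ and $\sigma>0$, the *rescaling* of a path $\pi$ is
$$u\longmapsto \frac{\pi(nu)-vnu}{\sigma\sqrt n}.$$
Let $\mathcal X_n$ be the closure of the set of rescaled paths started from $V$. We use the usual topology ([FINR], [RSS, §1.1]). Space and time are compactified, and paths converge when their starting times converge and they converge locally uniformly. Compact sets of paths carry the Hausdorff metric.

**Theorem 1.** *Assume $\mathbb P(X=Y=0)>0$ and $\mathbb EY<\infty$.*

*(a) Almost surely $G$ is a single tree and contains no bi-infinite path.*

*(b) There are $v\in\mathbb R$ and $\sigma>0$ such that $\mathcal X_n$ converges in distribution to the Brownian web $\mathcal W$.*

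*(c) If $(-X,Y)$ has the law of $(X,Y)$, then $v=0$. The same holds if $(a-X,Y)$ has this law for some integer $a$.*

### Previous results

For the unperturbed model, (a) is due to Gangopadhyay, Roy and Sarkar [GRS], and (b) to Coletti, Fontes and Dias [CFD]. Ghosh and Saha [GS] treated a related network with bounded perturbations.

For the present model, the best previous result is that of Roy, Saha and Sarkar [RSS, Theorems 1.1 and 1.2, Remark 1.3]. They state (a), and (b) with $v=0$, when $\mathbb P(X=Y=0)>0$, $X$ is symmetric, and $X$ and $Y$ have exponential tails. I know of no other proof. The recent general criterion of [CLPZ] concerns compositions of independent maps, whereas here the rows of $V$ are dependent.

The statement in [RSS] assumes only that the marginal law of $X$ is symmetric. However, their proof of zero drift (Lemma 4.4) replaces $(X,Y)$ by $(-X,Y)$, and so uses the joint symmetry in (c). Some such hypothesis is necessary: Proposition 9 gives an example with their geometric marginals and $v\ne0$. When $v\neq 0$, the uncentred paths escape to infinity. Thus Theorem 1 gives their conclusion for every law for which it is true, and the corrected conclusion for the others. Their rounded Gaussian example, when centred, is covered by (c) with $a=-1$.

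### What is new

The proof in [RSS] builds joint renewal times for several paths from events that depend on the infinite future. This takes parabolic shields, the FKG inequality and a Lyapunov analysis of an auxiliary height process. It then exchanges pieces of the environment to show that the gap between two paths is nearly centred. Finally it applies a hitting-time theorem and a dual-network convergence criterion from [CSST].

None of these steps is needed here. We generate $V$ from independent rows (§2). As seen from a path, these rows are still independent, and each row by itself bounds how far into the past the next step can look. This gives one estimate for a single path, valid in a filtration common to all paths (§3). The rest follows from martingale arguments and monotonicity (§§4–6). The weaker hypotheses are a by-product. Section 7, which is not needed for Theorem 1, recovers the joint convergence with the dual network and gives the example with drift.

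Several ideas are borrowed. The backward renewal in §3 follows Comets, Fernández and Ferrari [CFF], and the martingale approximation is Gordin's [Go]. Unperturbed points are used to bound steps in [RSS]. Identifying coalescing Brownian motions through covariances is in the spirit of [NT]. Section 6 adapts the density argument of [NRS] and the two-stage coalescence estimate of [CSST, RSS].

### Quoted results

Besides textbook facts, the proof of Theorem 1 uses only the following.

* **(F1)** [FINR, Theorem 2.1] If $(B^z)_{z\in\mathbb Q^2}$ are coalescing Brownian motions started from the points $z$, then their closure is compact and is a Brownian web.
* **(F2)** [FINR, Proposition B.2] A sequence of random compact sets of non-crossing paths is tight if, for each $z\in\mathbb Q^2$, the sets contain paths converging in law to Brownian motion started from $z$.
* **(F3)** (Martingale central limit theorem; see [W, Theorem 2.1(ii)].) For each $n$, let $(e_t)_{t\ge1}$ be $\mathbb R^k$-valued martingale differences, with $|e_t|^2$ uniformly integrable over $n$ and $t$. Suppose that $n^{-1}\sum_{t\le nu}\mathbb E[e^i_te^j_t\mid\mathcal F_{t-1}]\to\sigma^2u\,\delta_{ij}$ in probability for all $u,i,j$. Then $(\sigma\sqrt n)^{-1}\sum_{t\le nu}e_t$ converges, as a process in $u$, to standard Brownian motion in $\mathbb R^k$.

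## 2. Independent rows

Put $p_0=p\,\mathbb P(X=Y=0)>0$. The sites that are neither deleted nor moved form a Bernoulli set of density $p_0$, so every row of $V$ is unbounded in both directions. The step map from one row to the next therefore tends to $\pm\infty$ at $\pm\infty$. Being a nearest-point map, it is nondecreasing.

Hence paths do not cross, and they stay together once they meet. Also, only finitely many edges meet any bounded set, so $\mathcal X_n$ is compact by the Arzelà–Ascoli theorem.

We now generate $V$ through hazard rates. For $x,t\in\mathbb Z$ and $k\ge0$, take independent variables $\xi_t(x,k)\in\mathbb Z\cup\{\partial\}$ with
$$\mathbb P\big(\xi_t(x,k)=j\big)=\frac{p\,\mathbb P(X=j,\,Y=k)}{1-p\,\mathbb P(Y<k)},\qquad j\in\mathbb Z .$$
If $\xi_t(x,k)=j\in\mathbb Z$, we say that the *source* $(x,t-k)$ makes an *offer of age $k$* to the site $(x+j,t)$. The value $\partial$ means no offer. An offer is *valid* if its source made no offer of smaller age. In particular, offers of age $0$ are always valid.

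Let $q_k=\mathbb P(\xi_t(x,k)\ne\partial)$. This is also the expected number of offers of age $k$ received by a given site. We have
$$q_k\le p,\qquad q_k\le\frac p{1-p}\,\mathbb P(Y=k),\qquad \prod_{i<k}(1-q_i)=1-p\,\mathbb P(Y<k).\tag{1}$$
By the last identity, a source makes a valid offer with displacement $(j,k)$ with probability $p\,\mathbb P(X=j,Y=k)$. With probability $1-p$ it never makes an offer. So we may **define $V$ as the set of sites that receive a valid offer**.

Let $\omega_t(x)$ consist of $(\xi_t(x,k))_{k\ge0}$ and the coin at $(x,t-1)$. The $\omega_t(x)$ are i.i.d. Put $\mathcal F_t=\sigma(\omega_s:s\le t)$. Every path is adapted to this filtration.

**Lemma 2.** *There is $c>0$ with the following property. Let $A'\subset A$ be finite sets of sites in row $t$. With probability at least $c^{|A|}$, each site of $A'$ makes an offer of age $0$ to itself, and $A$ receives no other offer.*

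This event depends only on $\omega_t$, and it forces $V\cap A=A'$.

*Proof.* The required offers are made with probability $p_0^{|A'|}$. Each remaining variable $\xi_t(x,k)$ produces an offer to $A$ with some probability $\alpha\le p$. By (1), these probabilities sum to at most $|A|p/(1-p)$. Since $1-\alpha\ge(1-p)^{\alpha/p}$ on $[0,p]$, we can take $c=p_0(1-p)^{1/(1-p)}$. ∎

## 3. One path

Fix $\pi=\pi^{x,t_0}$. Put $\pi(t)=x$ for $t<t_0$, and let $\Delta_t=\pi(t)-\pi(t-1)$. Row $t$ as seen from the path is
$$\eta_t=\omega_t\big(\pi(t-1)+\cdot\,\big).$$
Since $\pi(t-1)$ is $\mathcal F_{t-1}$-measurable, $\eta_t$ is independent of $\mathcal F_{t-1}$ and has the law of $\omega_0$. Thus $(\eta_t)_{t\in\mathbb Z}$ is i.i.d., and $(\eta_t)_{t>s}$ is independent of $\mathcal F_s$.

Define two functions of $\eta_t$ alone:

* $J_t$ is the horizontal distance from $\pi(t-1)$ to the nearest site of row $t$ that receives an offer of age $0$.
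* $R_t$ is the largest age of an offer, valid or not, received in row $t$ within horizontal distance $J_t$ of $\pi(t-1)$.

Then $|\Delta_t|\le J_t$, and sources below row $t-R_t$ make no offer that could affect this step. Offers of positive age are independent of $J_t$, so
$$\mathbb P(J_t>m)\le(1-p_0)^m,\qquad \mathbb P(R_t\ge k\mid J_t)\le(2J_t+1)\sum_{j\ge k}q_j\quad(k\ge1).\tag{2}$$
By (1) and $\mathbb EY<\infty$, both $\mathbb ER_0$ and $\mathbb E[J_0R_0]$ are finite. Lemma 2, with $A=A'$ a single site, gives $\mathbb P(R_0=0)>0$.

Call an integer interval $(s,t]$ *sealed* if $R_r<r-s$ for all $r\in(s,t]$. Let
$$L_t=\inf\{k\ge1:(t-k,t]\text{ is sealed}\}.$$

**Lemma 3.** *$\mathbb EL_0<\infty$ and $\mathbb E[J_0L_0]<\infty$.*

*Proof.* Suppose that $(-k,0]$ is sealed and $k'>k$. Then $(-k',0]$ is sealed if and only if $(-k',-k]$ is. Hence the $k\ge 0$ for which $(-k,0]$ is sealed form a renewal process, whose gaps have the law of $L_0$. Each $k$ is a renewal time with probability
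$$\prod_{i=1}^k\mathbb P(R_0<i)\ \ge\ \prod_{i=1}^\infty\mathbb P(R_0<i)\ >0 .$$
The infinite product is positive because $\mathbb P(R_0=0)>0$ and $\mathbb ER_0<\infty$. The elementary renewal theorem now gives $\mathbb EL_0<\infty$.

Let $0=k_0<k_1<\cdots$ be the $k$ for which $(-1-k,-1]$ is sealed. They are independent of $\eta_0$, and $\mathbb Ek_i=i\,\mathbb EL_0$. Since $k_{R_0}\ge R_0$, the interval $(-1-k_{R_0},0]$ is sealed. So $\mathbb E[L_0\mid\eta_0]\le1+R_0\,\mathbb EL_0$. Multiply by $J_0$ and take expectations. ∎

Put $K=2\,\mathbb E[J_0L_0]$.

**Proposition 4.** *There are $v\in\mathbb R$, $\sigma\in(0,\infty)$ and a function $g$, none depending on the starting point, with the following properties.*

*(i) For integers $t_0\le s\le t$,*
$$\big|\,\mathbb E[\pi(t)-\pi(s)\mid\mathcal F_s]-v(t-s)\big|\le K .$$

*(ii) The variables $d_t=g(\eta_t,\eta_{t-1},\dots)$ are martingale differences for $(\mathcal F_t)$ with variance $\sigma^2$, and*
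$$\mathbb E\sup_{t\ge t_0}\Big|\pi(t)-x-v(t-t_0)-\sum_{t_0<r\le t}d_r\Big|\le3K,$$
*where the supremum is over integers.*

*Proof.* Given $k$ rows of variables, run a walk for $k$ steps from the origin as follows. Before each step, lay down the next row centred at the current position. Then step by the usual rule, ignoring all sources in rows $\le0$. Let $f_k$ be the last increment, as a function of the $k$ rows.

If $s\ge t_0$ and $(s,t]$ is sealed, then ignoring the sources in rows $\le s$ changes no step of $\pi$ during $(s,t]$. In that case $\Delta_t=f_{t-s}(\eta_{s+1},\dots,\eta_t)$. Define the stationary sequence
$$\Delta^*_t=f_{L_t}(\eta_{t-L_t+1},\dots,\eta_t),\qquad v=\mathbb E\Delta_0^* .$$
Then
$$|\Delta_t^*|\le J_t,\qquad\text{and}\qquad \Delta_t=\Delta^*_t\ \text{ if } L_t\le t-t_0.\tag{3}$$

Let $s\ge t_0$, $k\ge1$ and $t=s+k$. By (3), both $\Delta_t$ and $\Delta^*_t$ differ from $\Delta^*_t\mathbf 1\{L_t\le k\}$ by at most $J_t\mathbf 1\{L_t>k\}$. These last two variables are functions of $\eta_{s+1},\dots,\eta_t$, so they are independent of $\mathcal F_s$. Therefore each of
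$$\big|\mathbb E[\Delta_t\mid\mathcal F_s]-v\big|,\qquad\big|\mathbb E[\Delta^*_t\mid\mathcal F_s]-v\big|,\qquad\mathbb E|\Delta_t-\Delta_t^*|$$
is at most $2\,\mathbb E[J_0;L_0>k]$. These bounds sum over $k\ge 1$ to at most $K$. This proves (i).

For (ii), put
$$H_t=\sum_{k\ge1}\mathbb E[\Delta^*_{t+k}-v\mid\mathcal F_t],\qquad d_t=\Delta^*_t-v+H_t-H_{t-1}.$$
Here $H_t$ is a fixed function of $(\eta_t,\eta_{t-1},\dots)$, and $|H_t|\le K$. So $d_t$ is square integrable, and $\mathbb E[d_t\mid\mathcal F_{t-1}]=0$. The bound in (ii) follows by telescoping, since $\sum_{t>t_0}\mathbb E|\Delta_t-\Delta^*_t|\le K$.

Finally, apply Lemma 2 to the row $\eta_t$ with $A=[-m,m]$ and $A'=\{m\}$. It shows that $\Delta_t^*=m$ with positive probability. For $m>|v|+2K$ this forces $d_t\ne0$, so $\sigma>0$. ∎

**Proof of Theorem 1(c).** The law of $V$ is translation invariant, so adding a constant to $X$ does not change it. Under the hypothesis of (c), it is therefore also invariant under reflection. Hence $\mathbb E\pi^{0,0}(t)=0$, and Proposition 4(i) gives $|vt|\le K$ for all $t\geq 0$. ∎

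## 4. Coalescence

**Proposition 5.** *There is $C<\infty$ such that, for all integers $x,y,s$ and $n\ge1$,*
$$\mathbb P\big(\pi^{x,s}(s+n)\ne\pi^{y,s}(s+n)\mid\mathcal F_s\big)\le\frac{C|y-x|}{\sqrt n},\tag{4}$$
$$\mathbb P\big(\text{some path from row }s-n\text{ visits }(x,s)\big)\le\frac C{\sqrt n}.\tag{5}$$

By summing over possible values, (4) also holds when $s$ is a stopping time and $x,y$ are $\mathcal F_s$-measurable.

*Proof.* Take $s=0$ and $x<y$. Let $D_t=\pi^{y,0}(t)-\pi^{x,0}(t)\ge0$, and let $T$ be its first zero. Consider the nonnegative martingale
$$N_t=\mathbb E[D_n\mid\mathcal F_t],\qquad0\le t\le n .$$
By Proposition 4(i), $|N_t-D_t|\le2K$.

Fix an integer $m\ge2K+1$. Suppose that the paths are at $x'<y'$ at time $t<n$. Apply Lemma 2 in row $t+1$ with
$$A=[x'-m,x'+m]\cup[y'-m,y'+m],\qquad A'=\{x'-m,\ y'+m\}.$$
With conditional probability at least $c_1=c^{4m+2}$, the gap grows by $2m$, and then $N_{t+1}-N_t\ge1$.

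Let $\lambda=n^{-1/2}$. The function $e^{-z}-1+z$ is nonnegative, and it is at least $\lambda^2/3$ for $z\ge\lambda$. Since $N$ is a martingale, on $\{T>t\}$ we get
$$\mathbb E\big[e^{-\lambda(N_{t+1}-N_t)}\mid\mathcal F_t\big]\ge\kappa:=1+\frac{c_1}{3n}.$$
From time $T$ on, $N$ vanishes. So $\kappa^{-(t\wedge T)}e^{-\lambda N_t}$ is a submartingale, and
$$1-\lambda N_0\le e^{-\lambda N_0}\le\mathbb E\big[\kappa^{-(n\wedge T)}\mid\mathcal F_0\big]\le1-(1-\kappa^{-n})\,\mathbb P(T>n\mid\mathcal F_0).$$
Now $\kappa^n\ge1+c_1/3$ and $N_0\le(1+2K)(y-x)$. This proves (4).

Each point in the range of $x\mapsto\pi^{x,0}(n)$ has a largest preimage. By translation invariance, the probability in (5) therefore equals
$$\sum_x\mathbb P\big(\pi^{x,0}(n)=0<\pi^{x+1,0}(n)\big)=\sum_x\mathbb P\big(\pi^{0,0}(n)=-x<\pi^{1,0}(n)\big).$$
The last sum is $\mathbb P(\pi^{0,0}(n)\ne\pi^{1,0}(n))$, so (5) follows from (4). ∎

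**Proof of Theorem 1(a).** By (4), any two paths meet, so $G$ is connected. Each vertex has only one upward edge. Hence there is no cycle, and a bi-infinite path would have to descend forever in at least one direction. Some site would then be visited by paths from every lower row. By (5), this has probability zero. ∎

## 5. Finitely many paths

Distant paths have nearly uncorrelated martingale differences.

**Lemma 6.** *There are $\varepsilon_m\to0$ such that, for any two paths $\pi,\pi'$ with martingale differences $d,d'$, and any $t$,*
$$\mathbb E\Big[\,\big|\mathbb E[d_td'_t\mid\mathcal F_{t-1}]\big|\,;\ |\pi(t-1)-\pi'(t-1)|>2m\Big]\le\varepsilon_m .$$

*Proof.* Let $d_{t,m}=\mathbb E[d_t\mid\mathcal F_{t-1},(\eta_t(x))_{|x|\le m}]$, and define $d'_{t,m}$ likewise. The norm $\|d_t-d_{t,m}\|_2$ depends on neither $t$ nor the path. It tends to $0$ by martingale convergence.

Condition on $\mathcal F_{t-1}$. On the stated event, $d_{t,m}$ and $d'_{t,m}$ are centred functions of disjoint sets of the variables $\omega_t(x)$, so their product has conditional mean zero. By Cauchy–Schwarz, we can take $\varepsilon_m=2\sigma\|d_t-d_{t,m}\|_2$. ∎

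For $z=(a,u)\in\mathbb Q^2$, let $\pi^z_n$ be the rescaling of the path started in row $\lfloor nu\rfloor$ at position $\lfloor a\sigma\sqrt n+v\lfloor nu\rfloor\rfloor$.

**Proposition 7.** *For $z_1,\dots,z_k\in\mathbb Q^2$, the vector $(\pi_n^{z_1},\dots,\pi_n^{z_k})$ converges in law to coalescing Brownian motions started from $z_1,\dots,z_k$.*

*Proof.* **Before meeting.** Let $\pi^i$ be the unscaled paths, $t_i$ their starting rows and $d^i$ their martingale differences. Let $\tau_i$ be the first integer $t\ge t_i$ such that $|\pi^i(t)-\pi^j(t)|\le n^{1/4}$ for some $j<i$ with $t_j\le t$. In particular $\tau_1=\infty$.

Put $e^i_t=d^i_t$ for $t_i<t\le\tau_i$. For all other $t$, let $e^i_t=\pm\sigma$ with a fresh fair sign, which we add to the filtration at time $t$. These are martingale differences with uniformly integrable squares. We check the covariance condition in (F3).

* The sequence $\mathbb E[(d^i_t)^2\mid\mathcal F_{t-1}]-\sigma^2$ is centred, stationary and ergodic, being a fixed function of the shifted i.i.d. sequence $\eta^i$. By the ergodic theorem, the largest absolute value of its first $O(n)$ partial sums from $t_i$ is $o(n)$ in probability. This gives the diagonal terms.
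* For $j<i$, the quantity $\mathbb E[e^i_te^j_t\mid\mathcal F_{t-1}]$ vanishes unless $t_i<t\le\tau_i$ and $t_j<t\le\tau_j$. In that case the two paths are more than $n^{1/4}$ apart at time $t-1$. By Lemma 6, the quantity tends to $0$ in $L^1$, uniformly in $t$.

Thus the rescaled partial sums of the $e^i$, started from $z_i$, converge to independent Brownian motions $\beta^i$. By Proposition 4(ii), the $i$th of these sums is uniformly close to $\pi_n^{z_i}$ up to time $\tau_i/n$, in probability.

Taking $k=1$ shows that each $\pi_n^z$ converges to Brownian motion. For general $k$, the paths, the partial sums and the compactified times $\tau_i/n$ are therefore jointly tight. Let $(B^i,\beta^i,\theta_i)_{i\le k}$ be a subsequential limit, realised almost surely by Skorokhod's theorem. Then $B^i=\beta^i$ up to time $\theta_i$. If $\theta_i$ is finite, then $B^i$ meets some $B^j$ with $j<i$ at that time.

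**After meeting.** Fix $i\ne j$. Let $T$ be the first meeting time of $B^i$ and $B^j$, and let $T_n$ be that of $\pi_n^{z_i}$ and $\pi_n^{z_j}$. Given $\varepsilon>0$, let $\rho_n$ be the first time in $n^{-1}\mathbb Z$ at which both rescaled paths have started and are within $\varepsilon$ of each other. Then
$$\limsup_n\rho_n\le T\le\liminf_n T_n.$$
By (4) at the stopping time $n\rho_n$, for every $\delta>0$,
$$\limsup_n\mathbb P(T_n>\rho_n+\delta)\le C\sigma\varepsilon/\sqrt\delta .$$
Since $\varepsilon$ is arbitrary,
$$T_n\to T\quad\text{in probability.}\tag{6}$$
The discrete paths agree after $T_n$, so $B^i=B^j$ after $T$.

We have shown that $B^i$ follows $\beta^i$ until it first meets one of $B^1,\dots,B^{i-1}$, and then follows that path. This is the definition of coalescing Brownian motions. ∎

## 6. Proof of Theorem 1(b)

With its first step removed, $\pi_n^z$ belongs to $\mathcal X_n$ and has the same limit. So $(\mathcal X_n)$ is tight by (F2). Take any subsequential limit $(\mathcal X,(B^z)_{z\in\mathbb Q^2})$ of $(\mathcal X_n,(\pi^z_n)_{z\in\mathbb Q^2})$, and couple the networks so that the convergence is almost sure.

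By Proposition 7 and (F1), the closure $\mathcal W$ of $\{B^z\}$ is a Brownian web. Also $\mathcal W\subset\mathcal X$, and paths of $\mathcal X$ do not cross. It remains to prove $\mathcal X\subset\mathcal W$.

Fix rationals $t$ and $\delta>0$. Call an interval $(a,b)$ with rational endpoints *bad* if both of the following hold:

* some path of $\mathcal X$ that starts before $t-\delta$ lies in $(a,b)$ at time $t$;
* $B^{(a,t)}(t+\delta)\ne B^{(b,t)}(t+\delta)$.

Let $s=\lfloor nt\rfloor$ and $m=\lfloor n\delta\rfloor$. Let $x,y$ be the unscaled starting positions of $\pi_n^{(a,t)}$ and $\pi_n^{(b,t)}$, so that $y-x\sim\sigma(b-a)\sqrt n$.

If $(a,b)$ is bad, then two events occur for all large $n$. First, some path from row $s-m$ visits $[x,y]\times\{s\}$. Second, $\pi^{x,s}(s+m)\ne\pi^{y,s}(s+m)$. The first event belongs to $\mathcal F_s$. So (5), (4) and Fatou's lemma give
$$\mathbb P\big((a,b)\text{ is bad}\big)\le\lim_n\frac{C(y-x+1)}{\sqrt m}\cdot\frac{C(y-x)}{\sqrt m}=\frac{C^2\sigma^2(b-a)^2}{\delta}.$$

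A bounded set can be covered by $O(1/\varepsilon)$ such intervals of length $\varepsilon$. The probability that any of them is bad is $O(\varepsilon)$. Hence almost surely, for all rational $t$ and $\delta>0$, every real number lies in an interval that is not bad.

Let $\pi\in\mathcal X$ be real-valued with starting time $s_\pi<\infty$, and let $u>s_\pi$. Choose rationals $t$ and $\delta>0$ with $s_\pi<t-\delta$ and $t+\delta<u$. Choose an interval $(a,b)\ni\pi(t)$ that is not bad. Then $B^{(a,t)}$ and $B^{(b,t)}$ have merged by time $t+\delta$, and $\pi$ is trapped between them. Thus
$$\pi=B^z\text{ on }[u,\infty)\quad\text{for some }z\in\mathbb Q^2\text{ with time coordinate in }(s_\pi,u).\tag{7}$$
Let $u\downarrow s_\pi$. By compactness of $\mathcal W$, a subsequence of these paths $B^z$ converges in $\mathcal W$. The limit starts at $s_\pi$ and agrees with $\pi$ afterwards. So $\pi\in\mathcal W$.

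It remains to consider the paths added by the compactification. For each rational $t$, we have $B^{(a,t)}\to\pm\infty$ locally uniformly as $a\to\pm\infty$. By non-crossing, a path of $\mathcal X$ that is finite at one time is therefore finite at all real times in its domain. The other paths are identically $+\infty$, identically $-\infty$, or start at time $+\infty$. All of these are limits of paths $B^z$.

Hence $\mathcal X=\mathcal W$, and Theorem 1 is proved. ∎

## 7. Two complements

### The dual network

The dual network of [RSS] has a vertex midway between any two consecutive points of $V$ in a row. Each such vertex is joined to the unique dual vertex in the row below that can be reached without meeting $G$. Let $\widehat{\mathcal X}_n$ be the closure of the set of rescaled backward paths. The next statement recovers [RSS, Theorem 7.1].

**Corollary 8.** *Under the hypotheses of Theorem 1, $(\mathcal X_n,\widehat{\mathcal X}_n)$ converges in law to the Brownian web and its dual, $(\mathcal W,\widehat{\mathcal W})$.*

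We use the following characterisation [SS, Theorem 1.9 and (1.19)]. A *wedge* is the open region between two paths of $\mathcal W$, after both have started and before they meet. Almost surely, $\widehat{\mathcal W}$ is the set of backward paths that never enter a wedge from outside its closure.

*Proof.* Work in the coupling of §6. By (6), we may pass to a subsequence along which the meeting times of all pairs $\pi_n^z,\pi_n^{z'}$ converge almost surely.

The union of the $\widehat{\mathcal X}_n$ is precompact. Otherwise, as $n\to\infty$, some dual paths would traverse a fixed interval $[a,b]$ during time intervals shrinking to a point $t$. By equicontinuity of $\mathcal W$, some $B^z$ started before $t$ lies in $(a,b)$ at time $t$. These dual paths would then cross $\pi_n^z$, which is impossible.

Let $\mathcal Z$ be a limit point of $\widehat{\mathcal X}_n$. Suppose that $\hat\pi\in\mathcal Z$ is inside a wedge at time $t$. By (7), from time $t$ on the sides of the wedge agree with paths $B^z,B^{z'}$ started before $t$. (A side at $\pm\infty$ imposes no constraint.) The dual paths approximating $\hat\pi$ lie strictly between $\pi^z_n$ and $\pi^{z'}_n$ at time $t$, and hence at all later times in their domains. In particular, they start before these two paths meet. So $\hat\pi$ lies in the closure of the wedge at all times after $t$ in its domain. This proves $\mathcal Z\subset\widehat{\mathcal W}$.

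Conversely, a dual vertex lies between any two points of $V$ in a row, so the rescaled dual vertices become dense. Thus $\mathcal Z$ contains a path from each rational point, which must be the unique path of $\widehat{\mathcal W}$ from that point. These paths are dense in $\widehat{\mathcal W}$, so $\mathcal Z=\widehat{\mathcal W}$. ∎

### Marginal symmetry does not force zero drift

**Proposition 9.** *Let $p=9/10$, let $\mathbb P(Y=k)=(1-\varepsilon)\varepsilon^k$, and let $\mathbb P(X=j)$ be proportional to $(2\varepsilon)^{|j|}$. Couple $X$ and $Y$ so that $Y=1$ implies $X=1$. Then $v<0$ for all small $\varepsilon>0$.*

For small $\varepsilon$ such a coupling exists, and $\mathbb P(X=Y=0)=1-O(\varepsilon)$.

*Proof.* Take $\pi=\pi^{0,0}$. If $L_2>2$, then either $R_2\ge2$, or both $R_1$ and $R_2$ are positive. So (1), (2) and (3) give $v=\mathbb E\Delta_2+O(\varepsilon^2)$.

Let $S\subset\mathbb Z$ be the set of positions that receive an offer of age $0$ in $\eta_2$. Let $\phi(S)$ be the step from $0$ to the nearest point of $S$, averaged over the coin. Then $\mathbb E\phi(S)=0$, because $S$ is stationary and the steps from the sites of each gap cancel in pairs.

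By (1) and (2), the event that the window $[-J_2,J_2]$ receives two offers of age $1$, or any older offer, contributes $O(\varepsilon^2)$. An offer of age $1$ arrives at relative position $j$ with probability $q_1$, independently of $S$ and $\mathcal F_1$. It is valid exactly when its source $(\pi(1)+j-1,1)$ made no offer of age $0$. Hence
$$v=q_1\sum_{j\in\mathbb Z}\psi_\varepsilon(j)\,b_\varepsilon(j-1)+O(\varepsilon^2),$$
where
$$\psi_\varepsilon(j)=\mathbb E\big[\phi(S\cup\{j\})-\phi(S)\big],\qquad b_\varepsilon(j)=\mathbb P\big(\xi_1(\pi(1)+j,0)=\partial\big).$$

Put $r=1-p$ and let $\varepsilon\to0$. Then $q_1/\varepsilon\to p/r$, and $\psi_\varepsilon,b_\varepsilon$ tend to their values $\psi,b$ in the unperturbed model. The sum converges too, since $|\psi_\varepsilon(j)|\le2\,\mathbb E[J_0;J_0\ge|j|]$ decays exponentially, uniformly in $\varepsilon$.

In the unperturbed model, adding a point $j>0$ changes the step only if the $2j$ sites of $(-j,j]$ are vacant. In that case it raises the mean step by $j$, whether or not $-j$ is occupied. By symmetry, $\psi(j)=jr^{2|j|}$ for all $j$.

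Also, $b(j)$ is the probability that the site $(\pi(1)+j,1)$ is vacant. So $b$ is even, $b(0)=0$ and $b(2)\ge pr$. Therefore
$$\sum_{j\in\mathbb Z}\psi(j)b(j-1)=\sum_{j\ge1}jr^{2j}\big(b(j-1)-b(j+1)\big)\le-pr^3+\sum_{j\ge2}jr^{2j}.$$
For $r=1/10$, the right side is less than $-0.0009+0.0003<0$. ∎
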